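# Limit laws and domains of attraction for the maximal weighted increment of a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximal weighted increment of a random walk in a separable Banach space, without assuming that the jumps are regularly varying. We give necessary and sufficient conditions for both Fréchet limits in the theorem of Mikosch and Račkauskas. For power weights in spaces of type 2, including the real line, we determine all nondegenerate scaling limits and their domains of attraction. We also prove a uniform distributional approximation. It holds for every centred real law of finite variance exactly when the weight exponent is at most 1/4.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. elements of a separable Banach space $B$, not a.s. constant. For an integer interval $I$ write $S_I=\sum_{i\in I}X_i$, and let $S_n=S_{(0,n]}$. Put
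$$\bar F(x)=P(\|X\|>x),\qquad a_n=\inf\{x\ge1:\bar F(x)\le 1/n\},\qquad U_n=\max_{i\le n}\|X_i\|.$$
We write $\bar F\in RV_{-\alpha}$ for regular variation with index $-\alpha<0$. The variable $Y_\alpha$ has the Fréchet distribution function $\exp(-x^{-\alpha})$, $x>0$.

A *weight* is a nondecreasing, unbounded, subadditive function $f$ on $\mathbb N$ with $1=f(1)<f(2)$. The *power weights* are $f(\ell)=\ell^\gamma$, where always $0<\gamma<1$. We study
$$M_n=\max_{I\subset(0,n]}\frac{\|S_I\|}{f(|I|)},\qquad T_n=\max_{I\subsetneq(0,n]}\frac{\|S_I-|I|S_n/n\|}{\big(|I|(1-|I|/n)\big)^{\gamma}}.$$
Subadditivity is no restriction. Replacing $f(\ell)$ by $\min\{\sum f(\ell_j):\sum\ell_j=\ell\}$ preserves the other properties and, by the triangle inequality, does not change $M_n$.

For $\gamma<1/2$ set $p=1/(1/2-\gamma)$. We say that $X$ *satisfies the CLT* if $S_n/\sqrt n$ converges in law. In that case $W$ denotes the corresponding $B$-valued Brownian motion, independent of all Fréchet variables, and
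$$[W]_\gamma=\sup_{0\le s<t\le1}\frac{\|W_t-W_s\|}{(t-s)^\gamma},\qquad [W]^\circ_\gamma=\sup_{\substack{0\le s<t\le1\\t-s<1}}\frac{\|W_t-W_s-(t-s)W_1\|}{((t-s)(1-t+s))^\gamma}.$$

### Previous results

* Mikosch and Račkauskas [1] proved $M_n/a_n\Rightarrow Y_\alpha$ and $T_n/a_n\Rightarrow Y_\alpha$ for $\gamma>\max(0,1/2-1/\alpha)$. They assume that $X$ is regularly varying as a $B$-valued element and is centred when integrable. They also assume $\sup_nE\|n^{-1/\beta}S_n\|<\infty$, for $\beta=2$ if $\alpha>2$ and for all $\beta<\alpha$ if $1<\alpha\le2$. Their weights $f(\ell)\ge\ell^\gamma$ reduce to power weights by monotonicity.
* The Hölder invariance principle of Račkauskas and Suquet [2] gives $M_n/n^{1/p}\Rightarrow[W]_\gamma$ when $X$ satisfies the CLT and $x^p\bar F(x)\to0$.
* Račkauskas and Suquet [3] settled the boundary case $\alpha=p$, left open in [1], for real, centred, regularly varying $X$. There $M_n$ has a nondegenerate limit under affine normalization if and only if $x^p\bar F(x)\to\tau^p\in[0,\infty]$. For finite $\tau$ the limit is $\tau Y_p\vee[W]_\gamma$.

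Dependent regularly varying jumps are treated in [4], and light tails in [5, 6].

### New results

The first theorem puts the main result of [1] in necessary and sufficient form.

**Theorem 1.** Let $B$ be any separable Banach space and let $\alpha>0$.

(i) For any weight $f$, we have $M_n/b_n\Rightarrow Y_\alpha$ for some $b_n>0$ if and only if
$$\bar F\in RV_{-\alpha}\quad\text{and}\quad S_n=o_P(f(n)a_n).$$
In that case $b_n\sim a_n$ and $P(M_n=U_n)\to1$.

(ii) We have $T_n/b_n\Rightarrow Y_\alpha$ for some $b_n>0$ if and only if $\bar F\in RV_{-\alpha}$ and, when $\alpha>1$, $S_n-nEX=o_P(n^\gamma a_n)$. In that case $b_n\sim a_n$.

No spectral measure is needed, and $f$ may grow arbitrarily slowly. If $\alpha\le1$, then $E\|S_n\|^s\le nE\|X\|^s$ for $s<\alpha$, so $S_n=o_P(n^\gamma a_n)$ is automatic. By the law of large numbers, it is also automatic in every Banach space when $\gamma>1-1/\alpha$. The hypotheses of [1] clearly imply it.

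Let $L_n$ be the maximum defining $M_n$, restricted to $|I|\ge\sqrt n$.

**Theorem 2.** Let $f$ be any weight, and suppose $M_n/b_n\Rightarrow Z$ with $Z$ nondegenerate. Then $U_n/b_n\Rightarrow\tau Y_\alpha$ for some $\tau\ge0$ and $\alpha>0$. Moreover $L_n/b_n\Rightarrow L$, all moments of $L$ are finite, and $Z\overset d=\tau Y_\alpha\vee L$ with $L$ independent of $Y_\alpha$.

The remaining results concern power weights.

**Theorem 3.** In Theorem 2, if $L$ is constant, then

**(J)** $\bar F\in RV_{-\alpha}$, and $\|S_n\|/(n^\gamma a_n)\to\lambda$ in probability for a constant $\lambda\in[0,\infty)$.

If $L$ is not constant, then

**(G)** $\gamma<1/2$, $b_n\asymp n^{1/p}$, $\bar F(x)=O(x^{-p})$ and $S_n=O_P(\sqrt n)$.

Conversely, (J) implies $M_n/a_n\Rightarrow Y_\alpha\vee\lambda$.

For $\gamma\ge1/2$ this is a complete classification in every separable Banach space. The next theorem extends [3] to Banach spaces and removes its standing assumption of regular variation.

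**Theorem 4.** Let $\gamma<1/2$ and let $X$ satisfy the CLT.

(i) If $x^p\bar F(x)\to\tau^p\in[0,\infty)$, then
$$n^{-1/p}(M_n,T_n)\Rightarrow\big(\tau Y_p\vee[W]_\gamma,\ \tau Y_p\vee[W]^\circ_\gamma\big).$$

(ii) There are $b_n>0$ and $d_n\in\mathbb R$ such that $(M_n-d_n)/b_n$ has a nondegenerate limit if and only if either $x^p\bar F(x)$ has a finite limit, or $x^p\bar F(x)\to\infty$ and $\bar F$ is regularly varying. For any such normalization, $d_n/b_n$ has a finite limit.

**Corollary 5.** Let $B$ have type 2, for example $B=\mathbb R^d$ or a Hilbert space. Put $q=1/(1-\gamma)$. Then $M_n/b_n$ has a nondegenerate limit for some $b_n>0$ if and only if one of the following holds.

| Condition on $X$ | $b_n$ | Limit |
|---|---|---|
| $\bar F\in RV_{-\alpha}$, and either $n^{1-\gamma}=o(a_n)$, or $EX=0$ and $n^{1/2-\gamma}=o(a_n)$ | $a_n$ | $Y_\alpha$ |
| $x^q\bar F(x)\to\tau^q\in(0,\infty)$ and $EX\ne0$ | $n^{1/q}$ | $\tau Y_q\vee\lVert EX\rVert$ |
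| $\gamma<1/2$, $x^p\bar F(x)\to\tau^p\in[0,\infty)$ and $EX=0$ | $n^{1/p}$ | $\tau Y_p\vee[W]_\gamma$ |

The last theorem applies even when no limit law exists.

**Theorem 6.** Let $\gamma<1/2$, let $X$ satisfy the CLT, and suppose that for every $\eta>0$,
$$\bar F(\eta x)^2=o\big(\bar F(x)+x^{-p}\big)\qquad(x\to\infty).\tag{1}$$
Then
$$\sup_x\Big|P(M_n\le x)-P(\|X\|\le x)^n\,P(n^{1/p}[W]_\gamma\le x)\Big|\to0.\tag{2}$$
Condition (1) holds if $\bar F$ is regularly varying or if $\bar F(x)=o(x^{-p/2})$. It is automatic for $\gamma\le1/4$. For every $\gamma\in(1/4,1/2)$, (2) fails for some symmetric real $X$ with finite variance and $\bar F(x)=O(x^{-p/2})$.

To my knowledge, the converse statements without a priori regular variation, and Theorem 6, are new even for $B=\mathbb R$. Two questions are not settled here: sufficiency in case (G) when the CLT fails, and additive centring outside Theorem 4.

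**Methods and credit.** Lemma 7 is a variant of Hoffmann-Jørgensen's stopping-time argument; see [7, Chapter 6]. Dyadic blocking is used in [1]. The conclusion $P(M_n=U_n)\to1$ was obtained in [5] for the one-sided statistic with Weibull-like tails.

We use standard facts on regular variation and extremes [8]. In particular, $U_n/b_n\Rightarrow Y_\alpha$ if and only if $\bar F\in RV_{-\alpha}$ and $b_n\sim a_n$. Also, a nondegenerate limit of normalized i.i.d. maxima is max-stable, and a nondegenerate max-stable law that is bounded below is of Fréchet type.

## 2. Separation of scales

Constants $C$ may change from line to line. Put $D_n=\max_{I\subset(0,n]}\|S_I\|$. Suppose $c_n\to\infty$ and $c_m\le Cc_n$ for $m\le n$. Etemadi's inequality,
$$P\big(\max_{k\le n}\|S_k\|>3t\big)\le3\max_{k\le n}P(\|S_k\|>t),$$
shows that $S_n=O_P(c_n)$ implies $D_n=O_P(c_n)$, and likewise for $o_P$. Every weight satisfies
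$$f(m)\le2(m/\ell)f(\ell)\qquad(m\ge\ell).\tag{3}$$

**Lemma 7.** For $t>0$ and integers $m,r\ge1$,
$$P\big(D_m>rt+(r-1)U_m\big)\le P(D_m>t)^r.$$

*Proof.* Let $\sigma_0=0$. Let $\sigma_{k+1}$ be the first $j>\sigma_k$ such that $\|S_I\|>t$ for some $I\subset(\sigma_k,j]$. By the strong Markov property,
$$P(\sigma_r\le m)\le P(\sigma_1\le m)^r=P(D_m>t)^r.$$
If $\sigma_r>m$, every $I\subset(0,m]$ splits into at most $r-1$ points $\sigma_k$ and at most $r$ intervals whose sums have norm at most $t$. ∎

Call a positive sequence $(b_n)$ *admissible* if, for some $C,\rho>0$,
$$b_m\le C(m/n)^\rho b_n\quad(m\le n),\qquad b_{2n}\le Cb_n.$$
Regularly varying sequences of positive index are admissible. The next estimate is the basis of all the proofs.

**Proposition 8.** Let $(b_n)$ be admissible and let $S_n=O_P(f(n)b_n)$. For each $N\ge2/\rho$ there are $r$ and $C$ such that, for all $n\ge1$, $x>0$ and $0<\delta\le1$,
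$$P\Big(\exists I\subset(0,n]:\ |I|\le\delta n,\ \|S_I\|>xf(|I|)b_n+rU_n\Big)\le C\delta x^{-N}.$$

*Proof.* Put $c_n=f(n)b_n$, and choose $K$ with $P(D_m>Kc_m)\le1/2$ for all $m$. Since $D_{k\ell}$ dominates $k$ independent copies of $D_\ell$,
$$P(D_\ell>Kc_{k\ell})\le1-2^{-1/k}\le1/k.$$
By (3) and admissibility, $c_{k\ell}\le Ck^\kappa c_\ell$ for some $\kappa>0$. Hence $P(D_{3\ell}>vc_\ell)\le Cv^{-1/\kappa}$ for all $\ell$ and all $v>0$. Lemma 7, with an integer $r\ge\kappa N$ and $t=vc_\ell/r$, gives
$$P(D_m>vc_\ell+rU_m)\le Cv^{-N}\qquad(m\le3\ell).\tag{4}$$

An interval with $\ell\le|I|<2\ell$ lies in one of the at most $2n/\ell$ blocks $(k\ell,(k+3)\ell]\cap(0,n]$, $0\le k<n/\ell$. Apply (4) to each block with $v=xb_n/b_\ell\ge x(n/\ell)^\rho/C$. Summing over powers of two $\ell\le\delta n$ gives the bound
$$Cx^{-N}\sum_\ell(n/\ell)^{1-\rho N}\le Cx^{-N}\sum_\ell\ell/n\le C\delta x^{-N}.\qquad∎$$

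Let $R_{n,\delta}$ and $L_{n,\delta}$ be the maximum defining $M_n$, restricted to $2\le|I|\le\delta n$ and to $|I|>\delta n$ respectively. Thus $M_n=U_n\vee R_{n,\delta}\vee L_{n,\delta}$.

**Lemma 9.** Assume the hypotheses of Proposition 8. Suppose that, along some sequence of integers $n\to\infty$, we have $x_n\ge\varepsilon b_n$ for a fixed $\varepsilon>0$, and $n\bar F(\eta x_n)^2\to0$ for every $\eta>0$. Then, along that sequence,
$$\lim_{\delta\to0}\limsup_nP(R_{n,\delta}>U_n\vee x_n)=0.$$

*Proof.* Let $\omega=1/f(2)<1$, take $r$ from Proposition 8, and choose $h$ with $r/f(h)\le\omega$. Outside an event of probability $O(\delta)$, all intervals with $h\le|I|\le\delta n$ satisfy
$$\|S_I\|/f(|I|)\le\omega U_n+(1-\omega)x_n\le U_n\vee x_n.$$
Put $\eta=(1-\omega)/h$. Outside an event of probability at most $nh\bar F(\eta x_n)^2$, no interval shorter than $h$ contains two jumps of norm above $\eta x_n$. The same bound then holds for $2\le|I|<h$. ∎

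**A coupling.** Suppose $n\bar F(x_n)=O(1)$. Replace each $X_i$, $i\le n$, having $\|X_i\|>x_n$ by an independent draw from the law of $X$ given $\|X\|\le x_n$. The new sample $(X_i')$ has the law of the original sample conditioned on $U_n\le x_n$. Only $O_P(1)$ terms change, each by at most $2U_n$. Hence
$$\sum_{i\le n}\|X_i-X_i'\|=O_P(1)\,U_n.\tag{5}$$
A prime on a statistic always refers to this sample.

We use the following condition:

**(A)** $(b_n)$ is admissible and $M_n=O_P(b_n)$.

For admissible $(b_n)$, Proposition 8 with $\delta=1$ shows that (A) holds if and only if $U_n=O_P(b_n)$ and $S_n=O_P(f(n)b_n)$.

Call a family $E_{n,\delta}$ *negligible* if $\lim_{\delta\to0}\limsup_nP(|E_{n,\delta}|>\varepsilon b_n)=0$ for every $\varepsilon>0$. Let $\mathcal V$ be the set of subsequential limits of the functions $x\mapsto n\bar F(xb_n)$, $x>0$. Limits are taken right-continuous, with convergence at continuity points.

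**Lemma 10.** Let $(b_n)$ be admissible and let $U_n=O_P(b_n)$. Then $\sup_nn\bar F(\eta b_n)<\infty$ for every $\eta>0$. For each $\nu\in\mathcal V$ and integer $k\ge1$ there is $\theta_k\in(0,Ck^{-\rho}]$ such that $k^{-1}\nu(\theta_k\,\cdot)\in\mathcal V$.

*Proof.* Tightness gives $K$ with $m\bar F(Kb_m)\le1$ for all $m$. For the first claim take $m=\lfloor cn\rfloor$, with $c$ so small that $Kb_m\le\eta b_n$.

For the second, refine the subsequence defining $\nu$ so that $b_{\lfloor n/k\rfloor}/b_n\to\theta_k$. Admissibility gives $0<\theta_k\le Ck^{-\rho}$. The limit along the indices $\lfloor n/k\rfloor$ is $k^{-1}\nu(\theta_k\,\cdot)$. ∎

**Proposition 11.** Under (A):

(a) $P(M_n>U_n\vee L_n\vee\varepsilon b_n)\to0$ for every $\varepsilon>0$.

(b) $L_n-L_{n,\delta}$ is negligible.

(c) For every $N>0$ there is $C_N$ with $\limsup_nP(L_n>xb_n)\le C_Nx^{-N}$ for all $x>0$.

(d) Suppose that, along a subsequence defining $\nu\in\mathcal V$, $L_n/b_n$ has limiting distribution function $H$. Then $P(M_n\le xb_n)\to e^{-\nu(x)}H(x)$ along it, at all common continuity points $x>0$.

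*Proof.* Part (a) follows from Lemmas 9 and 10 with $x_n=\varepsilon b_n$. Parts (b) and (c) follow from Proposition 8, because $U_n/f(\lceil\sqrt n\rceil)=o_P(b_n)$.

For (d), use (a) and the coupling at level $xb_n$:
$$P(M_n\le xb_n)=P(U_n\le xb_n)\,P(L_n'\le xb_n)+o(1).$$
By (5), $|L_n-L_n'|\le O_P(b_n)/f(\lceil\sqrt n\rceil)=o_P(b_n)$. ∎

## 3. Proofs of Theorems 2 and 1(i)

We first show that the existence of a limit forces (A).

**Lemma 12.** Let $M_n=O_P(b_n)$. Then $(b_n)$ is admissible if either

(i) $M_n/b_n$ has a nondegenerate limit $Z$, or

(ii) $\liminf_nP(M_n>xb_n)>0$ for every $x$.

*Proof.* The variable $M_{km}$ lies between the maximum and the sum of $k$ independent copies of $M_m$. We claim that, for some integers $k\ge2$, $m_0$ and some $\lambda>1$,
$$b_n\ge\lambda b_m\qquad(m\ge m_0,\ n\ge km).\tag{6}$$

In case (i), let $Z^*$ be an independent copy of $Z$. Choose $\lambda>1$ with
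$$E\arctan(Z\vee Z^*)>E\arctan(\lambda Z).$$
If $n\ge2m$ and $b_n<\lambda b_m$, then $\lambda M_n/b_n\ge M_{2m}/b_m$. By the choice of $\lambda$, this cannot happen with $m\to\infty$.

In case (ii), choose $K$ with $P(M_n>Kb_n)\le1/2$ for all $n$. For large $m$, $P(M_m>2Kb_m)$ is bounded away from zero. So for a large fixed $k$ and all $n\ge km$ we have $P(M_n>2Kb_m)>1/2$. This forces $b_n>2b_m$.

Thus (6) holds, and $b_n\to\infty$. Next, $\sup_{m\le2n}b_m/b_n<\infty$. Otherwise the bound $M_m\le M_{2n}=O_P(b_n)$ would give $M_m/b_m\to0$ in probability along some sequence $m\to\infty$, which both hypotheses exclude. This bound and iteration of (6) give admissibility with $\rho=\log_k\lambda$. ∎

**Proof of Theorem 2.** Condition (A) holds by Lemma 12. Let $G$ be the distribution function of $Z$, and take $\nu\in\mathcal V$. Refine its subsequence so that $L_n/b_n$ has a limiting distribution function $H$. Proposition 11 and right-continuity give, for all $x>0$,
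$$G(x)=e^{-\nu(x)}H(x),\qquad |G(x)-e^{-\nu(x)}|\le C_Nx^{-N}.\tag{7}$$
The constant $C_N$ does not depend on $\nu$.

Apply the second relation to $k^{-1}\nu(\theta_k\,\cdot)\in\mathcal V$ at the point $x/\theta_k$, with $N=2/\rho$. Taking $k$th powers yields
$$|G(x/\theta_k)^k-e^{-\nu(x)}|\le Ck(\theta_k/x)^N\le Ck^{-1}x^{-N}\longrightarrow0.$$
By (7), $e^{-\nu}$ defines a probability law on $[0,\infty)$. Its left endpoint is $0$, because $\nu$ is finite on $(0,\infty)$. We have just shown that it is a limit of normalized i.i.d. maxima. Hence either $\nu\equiv0$, or $\nu(x)=(\tau/x)^\alpha$ with $\tau,\alpha>0$.

By (7), in the first case $1-G$ decays faster than every power, and in the second $1-G(x)\sim(\tau/x)^\alpha$. Thus $G$ determines $\nu$, and then also $H=Ge^\nu$. So $U_n/b_n$ and $L_n/b_n$ converge along the full sequence. The representation of $Z$ is (7), and the moment bound is Proposition 11(c). ∎

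**Proof of Theorem 1(i).** If $Z=Y_\alpha$, the preceding proof gives $\nu(x)=x^{-\alpha}$ and $H=1$ on $(0,\infty)$. Hence $\bar F\in RV_{-\alpha}$, $b_n\sim a_n$, and $\|S_n\|/f(n)\le L_n=o_P(a_n)$.

Conversely, the stated conditions give (A) with $b_n=a_n$, and $D_n=o_P(f(n)a_n)$. By (3),
$$L_{n,\delta}\le\frac{2D_n}{\delta f(n)}=o_P(a_n).$$
So $L_n=o_P(a_n)$ by Proposition 11(b). Part (a) then gives
$$\limsup_nP(M_n\ne U_n)\le\lim_nP(U_n\le\varepsilon a_n)=\exp(-\varepsilon^{-\alpha}).$$
Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1(ii)

From now on $f(\ell)=\ell^\gamma$. Write $\bar S_I=S_I-|I|S_n/n$, and let $w(I)$ be the denominator in $T_n$. Then
$$\tfrac12\min(|I|,n-|I|)^\gamma\le w(I)\le|I|^\gamma,\qquad \|\bar S_I-S_I\|\le|I|^\gamma(|I|/n)^{1-\gamma}L_n.\tag{8}$$
If $J_1,J_2$ are the possibly empty components of $(0,n]\setminus I$, then $\bar S_I=-\bar S_{J_1}-\bar S_{J_2}$. Using this identity when $|I|>n/2$, we obtain
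$$T_n\le8M_n,\qquad M_n\le T_n+n^{-\gamma}\|S_n\|.\tag{9}$$
Let $T_{n,\delta}$ be the maximum defining $T_n$, restricted to $\delta n<|I|<(1-\delta)n$.

**Lemma 13.** Under (A), $T_n-(U_n\vee T_{n,\delta})$ is negligible, and
$$|T_n-U_n|\le8L_n+o_P(b_n).\tag{10}$$

*Proof.* Take $\delta<1/2$. For $|I|\le\delta n$, the ratios $\|\bar S_I\|/w(I)$ and $\|S_I\|/|I|^\gamma$ differ by at most $4\delta^{1-\gamma}M_n$. The maximum of the latter ratios is $U_n\vee R_{n,\delta}$, which differs negligibly from $U_n$ by Lemmas 9 and 10.

For $|I|\ge(1-\delta)n$, the intervals $J_1$ and $J_2$ lie in the first and last $\lfloor\delta n\rfloor$ indices. By (8), these $I$ contribute at most $4\delta^{1-\gamma}M_n$ plus twice the sum of two copies of $M_{\lfloor\delta n\rfloor}$. This is negligible, since $b_{\lfloor\delta n\rfloor}\le C\delta^\rho b_n$. The first claim follows.

Every interval $J$ satisfies $\|\bar S_J\|\le2|J|^\gamma L_n+n^{\gamma/2}M_n$. Arguing as for (9),
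$$T_{n,\delta}\le8L_n+4(\delta n)^{-\gamma}n^{\gamma/2}M_n=8L_n+o_P(b_n).$$
This proves (10). ∎

**Sufficiency.** Translating $X$ leaves $T_n$ unchanged, and changes $\bar F$ and $a_n$ only up to asymptotic equivalence. So we may assume $S_n=o_P(n^\gamma a_n)$; recall that this is automatic for $\alpha\le1$. As in Section 3, $L_n=o_P(a_n)$, and (10) finishes the proof.

**Necessity of regular variation.** Suppose $T_n/b_n\Rightarrow Y_\alpha$. Let stars refer to an independent copy of the sample, and tildes to the sample $(X_i-X_i^*)$. Both $T_n$ and $U_n$ are seminorms of the sample.

For $2m\le n$, the sum $\tilde S_m$ has the law of $Q_m=S_{(0,m]}-S_{(m,2m]}$, and
$$\|Q_m\|=\|\bar S_{(0,m]}-\bar S_{(m,2m]}\|\le2n^\gamma T_n.\tag{11}$$
Splitting $(0,n]$ into at most three blocks of length at most $n/2$ gives $\tilde S_n=O_P(n^\gamma b_n)$. By (9), $\tilde M_n=O_P(b_n)$. Also $8\tilde M_n\ge\tilde T_n\ge|T_n-T_n^*|$, so Lemma 12(ii) applies. The symmetrized sample therefore satisfies (A).

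If $i$ is the first index with $\|X_i\|=U_n$, then $X_i^*$ has the law of $X$. Hence $U_n\le\tilde U_n+O_P(1)=O_P(b_n)$. Choose $K$ with $P(T_n^*+U_n^*\le Kb_n)\ge1/2$ for all $n\ge2$. Independence, (10) and Proposition 11(c) give, for every $N$,
$$\limsup_nP\big(|T_n-U_n|>(x+K)b_n\big)\le2\limsup_nP\big(|\tilde T_n-\tilde U_n|>xb_n\big)\le C_Nx^{-N}.$$

It follows that, uniformly in $\nu\in\mathcal V$, the number $1-e^{-\nu(x)}$ lies between $P(Y_\alpha>x+\sqrt x)$ and $P(Y_\alpha>x-\sqrt x)$, up to an error $O(x^{-\alpha-1})$. Thus $x^\alpha\nu(x)\to1$ as $x\to\infty$, uniformly on $\mathcal V$.

Apply this to $k^{-1}\nu(\theta_k\,\cdot)$ from Lemma 10, at $x=y/\theta_k$. For every $y>0$ we get
$$\frac{y^\alpha\nu(y)}{k\theta_k^\alpha}\longrightarrow1\qquad(k\to\infty).$$
So $y^\alpha\nu(y)$ does not depend on $y$, and it must equal $1$. Therefore $U_n/b_n\Rightarrow Y_\alpha$, which gives $\bar F\in RV_{-\alpha}$ and $b_n\sim a_n$.

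**Necessity of the condition on $S_n$.** Let $\alpha>1$. Then $T_n\ge U_n-\|S_n\|/n=U_n-o_P(a_n)$. The variable $\arctan(T_n/a_n)-\arctan(U_n/a_n)$ has mean tending to zero, and its negative part tends to zero in $L^1$. By tightness, $T_n-U_n=o_P(a_n)$.

Use the coupling at level $\varepsilon a_n$. Since $P(U_n\le\varepsilon a_n)$ has a positive limit, $P(T_n'\le2\varepsilon a_n)\to1$. For $n=2m$, (5) and (11) give $\|Q_m\|\le2n^\gamma T_n'+O_P(a_n)$. As $\varepsilon$ is arbitrary, $\tilde S_m=o_P(m^\gamma a_m)$.

Hence there are $t_m=o(m^\gamma a_m)$ with $P(\tilde D_m>t_m)\le1/6$. Lemma 7 gives
$$P(\tilde D_m>3t)\le P(\tilde U_m>t)+P(\tilde D_m>t)^2.$$
Integrating in $t$ yields $E\tilde D_m\le6(E\tilde U_m+t_m)$. By Karamata's theorem,
$$E\tilde U_m\le2\Big(a_m+m\int_{a_m}^\infty\bar F(x)\,dx\Big)=O(a_m).$$
Finally, Jensen's inequality gives $E\|S_m-mEX\|\le E\|\tilde S_m\|=o(m^\gamma a_m)$. ∎

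## 5. Proof of Theorem 3

**Constant $L$ implies (J).** Since $Z$ is nondegenerate, $\tau>0$. So $\bar F\in RV_{-\alpha}$, $a_n\sim\tau b_n$, and $L_n/a_n\to\lambda$ in probability for some constant $\lambda$. As $\|S_n\|\le n^\gamma L_n$, we only need a lower bound when $\lambda>0$.

Fix $\eta\in(0,1/4)$. Every interval of length at most $(1-2\eta)n$ lies in one of a bounded number of blocks of length $m=\lfloor(1-\eta)n\rfloor$. Moreover $L_m/a_n\to\lambda(1-\eta)^{1/\alpha}<\lambda$ in probability. So, with probability tending to one, $L_n$ is attained on an interval longer than $(1-2\eta)n$. On that event,
$$n^{-\gamma}\|S_n\|\ge(1-2\eta)^\gamma L_n-2(2\eta)^\gamma M_n.$$
Since $M_n=O_P(a_n)$, letting $\eta\to0$ proves (J).

**Sufficiency of (J).** Condition (A) holds with $b_n=a_n$. Fix $k$ and divide the integers into cells of length $m=\lceil n/k\rceil$. Each $I\subset(0,n]$ consists of a possibly empty union $J$ of complete cells and at most two pieces of length at most $m$. There are at most $k^2$ nonempty choices of $J$, and each satisfies $\|S_J\|\le(\lambda+o_P(1))|J|^\gamma a_n$. Hence
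$$L_{n,\delta}\le(\lambda+o_P(1))a_n+2\big(m/(\delta n)\big)^\gamma M_n.$$
Let $n\to\infty$, then $k\to\infty$, then $\delta\to0$. Together with $L_n\ge n^{-\gamma}\|S_n\|$, this gives $L_n/a_n\to\lambda$ in probability. Proposition 11(a) yields $M_n/a_n\Rightarrow Y_\alpha\vee\lambda$.

**Nonconstant $L$ implies (G).** Put $V(x)=E[\|X\|^2;\|X\|\le x]$. Let $\hat L_{n,\delta}$ be computed from the variables $X_i1_{\{\|X_i\|\le b_n\}}$. By Lemma 10 only $O_P(1)$ terms change, so $\hat L_{n,\delta}-L_{n,\delta}=o_P(b_n)$.

The functional $L_{n,\delta}$ is $(\delta n)^{-\gamma}$-Lipschitz in each jump. The Efron–Stein inequality bounds a variance by half the sum of the mean squared changes under resampling of one coordinate. It gives
$$\operatorname{Var}\hat L_{n,\delta}\le2\delta^{-2\gamma}n^{1-2\gamma}V(b_n).$$

Suppose $n^{1-2\gamma}V(b_n)/b_n^2\to0$ along a subsequence. For every $\delta$, the difference of two independent copies of $L_{n,\delta}/b_n$ then tends to zero in probability along it. By Proposition 11(b) the same holds for $L_n/b_n$, so $L$ would be constant. Therefore, for large $n$,
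$$b_n^2/n\le Cn^{-2\gamma}V(b_n).\tag{12}$$

Put $v_j=V(b_{2^j})$. By Lemma 10 and (12), for large $j$,
$$v_j-v_{j-1}\le b_{2^j}^2\,\bar F(b_{2^{j-1}})\le Cb_{2^j}^2/2^j\le C4^{-\gamma j}v_j.$$
Since $\sum4^{-\gamma j}<\infty$, the sequence $(v_j)$ is bounded. Thus $E\|X\|^2<\infty$, and (12) gives $b_n=O(n^{1/2-\gamma})$. As $b_n\to\infty$, we must have $\gamma<1/2$.

Now $\|S_n\|\le n^\gamma M_n=O_P(\sqrt n)$, so $EX=0$. Lemma 10 gives $\bar F(x)=O(x^{-p})$. Finally, apply the scalar central limit theorem to a nonconstant continuous linear functional of $X$. Since $S_n=O_P(n^\gamma b_n)$, it gives $n^{1/p}=O(b_n)$. ∎

## 6. Proofs of Theorem 4 and Corollary 5

Let $X$ satisfy the CLT, let $\gamma<1/2$, and put $g_n=n^{1/p}$. Proposition 8 and Lemma 9 apply with $b_n=g_n$. We use two published facts.

* By Kuelbs' invariance principle [9], the polygonal process $\xi_n$ with $\xi_n(k/n)=S_k/\sqrt n$ converges in law to $W$ in $C([0,1];B)$. In particular $U_n=o_P(\sqrt n)$, that is, $\bar F(x)=o(x^{-2})$.
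* The norm of a nonzero centred Gaussian element of a separable Banach space has a continuous distribution function, positive on $(0,\infty)$; see [10] for continuity. This applies to $[W]_\gamma$, since $W$ lies in the separable little Hölder space.

Let $\Lambda_\delta(z)$ be the supremum defining $[z]_\gamma$, restricted to $t-s>\delta$. This functional is continuous on $C([0,1];B)$, and $\Lambda_\delta(W)\uparrow[W]_\gamma$ as $\delta\to0$. Tightness of $\xi_n$ gives
$$L_{n,\delta}/g_n=\Lambda_\delta(\xi_n)+o_P(1).\tag{13}$$
The analogous statements hold for $T_{n,\delta}$ and $[W]^\circ_\gamma$. By (5), whenever $n\bar F(x_n)=O(1)$, the coupled process satisfies
$$\|\xi_n'-\xi_n\|_\infty=o_P(1).\tag{14}$$

**Proof of Theorem 4(i).** Condition (A) holds with $b_n=g_n$. By (14), for each $x>0$ the conditional law of $\xi_n$ given $U_n\le xg_n$ converges to the law of $W$. Hence $(U_n/g_n,\xi_n)\Rightarrow(\tau Y_p,W)$, with independent components. Apply (13) and its analogue for $T_{n,\delta}$. Then let $\delta\to0$, using Proposition 11(a),(b) and Lemma 13. ∎

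**Proof of Theorem 4(ii).** Under the CLT, (J) holds exactly when $\bar F$ is regularly varying and $g_n=o(a_n)$, and then $\lambda=0$. For regularly varying $\bar F$, the relation $g_n=o(a_n)$ is equivalent to $x^p\bar F(x)\to\infty$. Sufficiency therefore follows from part (i) and Theorem 3.

Conversely, let $(M_n-d_n)/b_n\Rightarrow Z$ be nondegenerate. Put $s_n=|d_n|+b_n$ and $t_n=s_n/b_n$. The subsequential limits of $M_n/s_n$ have the form $d+bZ$ with $|d|+b=1$. So $M_n=O_P(s_n)$, and no subsequence of $M_n/s_n$ tends to zero in probability. As in Lemma 12, $s_m\le Cs_n$ for $m\le3n$.

*Step 1.* Suppose $s_n=O(g_n)$ along a subsequence. Since $M_n\ge n^{-\gamma}\|S_n\|$, each limit $d+bZ$ along it stochastically dominates a positive multiple of $\|W_1\|$. Hence $b>0$. So $Z$ is unbounded above, and $t_n$ is bounded along this subsequence.

*Step 2: if $s_n/g_n$ is unbounded, then $Z$ is of Fréchet type.* Let $n$ run through the record times of $s_n/g_n$. Then $g_n=o(s_n)$, and $s_m\le(m/n)^{1/p}s_n$ for $m\le n$. The proof of Lemma 10 gives $n\bar F(\eta s_n)=O(1)$ for every $\eta>0$. Pass to a subsequence on which $n\bar F(xs_n)\to\nu(x)$ at continuity points.

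Fix $k$. Lemma 9, at level $\varepsilon s_n$, and (13) give $M_{kn}=U_{kn}+o_P(s_n)$. Thus $M_{kn}/s_n$ has limiting distribution function $e^{-k\nu}$ on $(0,\infty)$. This law is nondegenerate, because $\nu$ is finite and not identically zero. By convergence of types, it is of the type of $Z$ for every $k$. So $Z$ is max-stable and bounded below, hence of Fréchet type, with some index $\alpha$.

*Step 3: $t_n$ is bounded and $Z$ is unbounded above.* By Steps 1 and 2 we may assume that $Z$ is of Fréchet type. Let $m\in\{2n,2n+1\}$.

First consider a sequence on which $t_n\to\infty$. Then $M_n/d_n\to1$ in probability, and $g_n=o(d_n)$ by Step 1. Intervals in $(0,m]$ of length at most $n/2$ lie in a bounded number of blocks of length $n$. Longer intervals contribute $O_P(g_n)$. Hence $(M_m-d_n)/b_n$ is tight, and its subsequential limits stochastically dominate the maximum of two independent copies of $Z$.

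By convergence of types, such a limit is $u+vZ$, where $b_m/b_n\to v$ and $(d_m-d_n)/b_n\to u$. Comparing upper tails gives $v^\alpha\ge2$. Thus $\limsup t_m/t_n\le2^{-1/\alpha}<1$. Consequently there is $K$ such that $t_m\le t_n$ whenever $t_n\ge K$.

Next, $t_m$ is bounded over the pairs with $t_n<K$. Otherwise, along a sequence and with probability tending to one, $M_n\le M_m\le2s_m\le CKb_n$. Since $|d_n|\le Kb_n$ there, this contradicts the unboundedness of $Z$. Induction on $m$, with $n=\lfloor m/2\rfloor$, now shows that $(t_m)$ is bounded.

*Step 4.* By Step 3 and Lemma 12(ii), (A) holds for $(b_n)$, and $g_n=O(b_n)$. Take any subsequence defining some $\nu\in\mathcal V$, on which also $g_n/b_n\to\sigma$ and $d_n/b_n\to d$. By Proposition 11 and (13),
$$P(Z+d\le x)=e^{-\nu(x)}P(\sigma[W]_\gamma\le x)>0\qquad(x>0).$$
Since $Z+d\ge0$, the left endpoint of $Z$ is $-d$. Hence $d_n/b_n$ converges, and Theorems 2 and 3 apply to $M_n/b_n$.

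If $L$ is constant, then (J) holds, which is the second alternative in the theorem. Otherwise (G) holds. Then Proposition 11(b) and (13) give $L_n/g_n\Rightarrow[W]_\gamma$. Since also $L_n/b_n\Rightarrow L$, the ratio $b_n/g_n$ converges in $(0,\infty)$. By Theorem 2, $n\bar F(g_n)$ has a finite limit. By monotonicity of $\bar F$, so does $x^p\bar F(x)$. ∎

**Proof of Corollary 5.** In a space of type 2, a centred $X$ satisfies $E\|S_n\|^s\le CnE\|X\|^s$ for $1\le s\le2$. It satisfies the CLT if $E\|X\|^2<\infty$ [11].

Condition (G) therefore implies the CLT, and by Theorem 4(ii) it leads to the third row. That row is sufficient by Theorem 4(i). It remains to decide when (J) holds, given $\bar F\in RV_{-\alpha}$.

* If $\alpha\le1$, or if $1<\alpha\le2$ and $EX=0$, then $S_n=O_P(n^{1/s})$ for all $s<\alpha$. So (J) holds with $\lambda=0$, and so does the condition in the first row.
* If $\alpha>2$ and $EX=0$, the CLT shows that (J) holds exactly when $n^{1/2-\gamma}=o(a_n)$, and then $\lambda=0$.
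* If $\alpha>1$ and $EX\ne0$, then $\|S_n\|\sim n\|EX\|$ a.s. So (J) holds exactly when $n^{1-\gamma}/a_n$ has a finite limit. Limit zero gives the first row. Limit $1/\tau>0$ is equivalent to $x^q\bar F(x)\to\tau^q$, and gives $\lambda=\|EX\|/\tau$ and the second row. ∎

## 7. Proof of Theorem 6

Let $H$ be the distribution function of $[W]_\gamma$. It suffices to show that the difference in (2) tends to zero along any subsequence of levels $x_n\ge0$ for which
$$x_n/g_n\to y\in[0,\infty],\qquad n\bar F(x_n)\to v\in[0,\infty].$$
If $v=\infty$, both terms are at most $P(U_n\le x_n)\to0$. If $y=0$, both tend to zero, because $M_n\ge n^{-\gamma}\|S_n\|$ and $H(0)=0$.

Otherwise $n(\bar F(x_n)+x_n^{-p})=O(1)$, and (1) gives $n\bar F(\eta x_n)^2\to0$ for all $\eta>0$. By Lemma 9 and the coupling,
$$\lim_{\delta\to0}\limsup_n\Big|P(M_n\le x_n)-P(U_n\le x_n)P(L_{n,\delta}'\le x_n)\Big|=0.$$
By (13) and (14), all limit points of $P(L_{n,\delta}'\le x_n)$ lie between $P(\Lambda_\delta(W)<y)$ and $P(\Lambda_\delta(W)\le y)$. Since $H$ is continuous, both bounds tend to $H(y)$ as $\delta\to0$, where $H(\infty)=1$. This proves (2).

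Regular variation gives $\bar F(\eta x)=O(\bar F(x))$, hence (1). The condition $\bar F(x)=o(x^{-p/2})$ also gives (1). If $\gamma\le1/4$, then $p\le4$, so this condition follows from $\bar F(x)=o(x^{-2})$.

**Sharpness.** Let $1/4<\gamma<1/2$, so that $p>4$. Let $H_1$ be the distribution function of $[W]_\gamma$ for standard real Brownian motion. Choose $c>0$ with $e^{-c^2/2}<H_1(1)$. Take a large integer $n_1$, put $n_{k+1}=n_k^3$, and define
$$P(X=n_k^{1/p})=P(X=-n_k^{1/p})=c\,n_k^{-1/2}\qquad(k\ge1),$$
with the remaining mass at zero. For $n_1$ large this is a probability law with $\bar F(x)=O(x^{-p/2})$ and variance
$$\sigma^2=2c\sum_kn_k^{2/p-1/2}\le1.$$

Take $n=n_k$ and $x=n^{1/p}$. Then $n\bar F(x)=O(n^{-1/2})$, so the product in (2) tends to $H_1(1/\sigma)\ge H_1(1)$. On the other hand, $X_{2i-1}=X_{2i}=x$ for some $i\le n/2$ forces $M_n\ge2^{1-\gamma}x>x$. Therefore
$$P(M_n\le x)\le(1-c^2/n)^{\lfloor n/2\rfloor}\longrightarrow e^{-c^2/2}<H_1(1),$$
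and (2) fails. ∎
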